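\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remm}{Remark}

\begin{document}

\title[Counting quartic fields]{Counting quartic number fields with\\ $\GL_2(\F_3)$ and binary octahedral extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of $S_4$-quartic fields of discriminant at most $X$ that can be embedded into a $\GL_2(\F_3)$-extension lies between constant multiples of $X/\log X$ and $X/\sqrt{\log X}$. This gives the exponent predicted by Malle in the lower bound for octic $\GL_2(\F_3)$-fields. Ordering instead by the discriminant of one of the two associated sextic fields, we obtain the exact order of magnitude in one case and an asymptotic formula in the other, for the binary octahedral group as well. The proofs use Poisson summation in Galois cohomology, a zero density estimate, and a positivity argument that produces auxiliary primes of bounded size.
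\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the frequency with which an $S_4$-extension of $\Q$ lifts to a double cover of $S_4$. We begin by recalling where the question comes from and why it is harder than its abelian counterpart. After that we state our results, sketch the proofs, and compare them with earlier work. The appendix gives consequences for octic fields and for modular forms of weight one.

\subsection{From biquadratic fields to quartic fields}
Gaudet and Wong \cite{GW} found asymptotic formulae for the number of biquadratic fields that lie in a $Q_8$- or $D_4$-extension. These fields correspond to projective Artin representations with Klein four image that have a lift of index $2$. In their Question 7 they ask for an analogue when the image is $S_4$, $A_4$ or $A_5$. They single out the family of $S_4$-quartic fields ordered by discriminant, which was counted by Bhargava \cite{Bha}.

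Two central extensions of $S_4$ by $C_2$ arise in this question:
\[
G^+=\GL_2(\F_3)\qquad\text{and}\qquad G^-=\text{the binary octahedral group}.
\]
Transpositions lift to elements of order $2$ in the first and of order $4$ in the second. In both, the preimage of $A_4$ is $\SL_2(\F_3)$. We say that a quartic field \emph{admits a $G$-extension} if its Galois closure lies in a Galois extension of $\Q$ with group $G$.

Each ramified prime imposes a condition. For example, an odd prime of splitting type $(1^22)$ rules out a $G^+$-extension, while one of type $(1^211)$ does not. For biquadratic fields the analogous conditions are Jacobi symbols in freely varying factors of the discriminant. For $S_4$-fields no such description is available, and the geometry of numbers controls only primes below a small power of the discriminant. The difficulty is therefore to meet the conditions at the large ramified primes.

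\subsection{Main results}
Fields are counted up to isomorphism, and $\Delta_K$ is the absolute value of the discriminant of $K$. Define
\[
N(X;G):=\#\{\text{$S_4$-quartic fields $K$ with $\Delta_K\le X$ that admit a $G$-extension}\}.
\]
Without the last condition the count is asymptotic to a constant times $X$.

\begin{thm}\label{thm:quartic}
There is an absolute constant $A$ such that, for large $X$,
\[
\frac{X}{\log X}\ll N(X;G^+)\ll\frac{X}{(\log X)^{1/2}},
\qquad
\frac{X}{(\log X)^A}\ll N(X;G^-)\ll\frac{X}{(\log X)^{1/2}}.
\]
\end{thm}

\begin{cor}\label{cor:malle}
There are $\gg X^{1/3}/\log X$ octic fields with Galois group $\GL_2(\F_3)$ and discriminant at most $X$ in absolute value.
\end{cor}

The exponent $1/3$ is the one in Malle's conjecture. Twisting a single field by quadratic characters gives only $1/4$.

The Galois closure of an $S_4$-quartic field $K$ has two non-Galois sextic subfields up to isomorphism. We write $K'$ for the one fixed by $\langle(12),(34)\rangle$ and $K''$ for the one fixed by $\langle(1234)\rangle$; their Galois groups are the transitive groups 6T7 and 6T8. If $K$ is an $A_4$-quartic field, $K''$ denotes the unique sextic subfield. Let $N'(X;G)$ and $N''(X;G)$ count the quartic fields that admit a $G$-extension and have $\Delta_{K'}\le X$, respectively $\Delta_{K''}\le X$. Here we count $S_4$-fields if $G=G^\pm$ and $A_4$-fields if $G=\SL_2(\F_3)$.

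\begin{thm}\label{thm:order}
For $G=G^+$ or $G^-$ and large $X$, we have $N'(X;G)\asymp X^{1/2}$.
\end{thm}

\begin{thm}\label{thm:asymp}
For $G=G^+$, $G^-$ or $\SL_2(\F_3)$, we have
\[
N''(X;G)\sim c(G)\,X^{1/2}(\log X)^{-1/2},
\]
where $c(G)>0$ is the convergent sum of Euler products \eqref{constant}.
\end{thm}

Without the embedding condition, Malle's conjecture predicts the orders $X^{1/2}\log X$ and $X^{1/2}$ for these two counts.

\begin{remm}
We expect the upper bounds in Theorem \ref{thm:quartic} to be the truth, but we do not prove this. Thus we obtain an asymptotic formula only for the last of the three orderings. We have no result for $A_5$.
\end{remm}

\subsection{Outline of the paper}
In Section \ref{sec:param} we describe a quartic field by its cubic resolvent and a cohomology class. In Section \ref{sec:local} we express the local obstructions as quadratic functions of that class. By reciprocity the condition at one prime may be omitted. Section \ref{sec:char} uses this to write the number of admissible classes as a linear combination of Artin characters evaluated at the omitted prime. Section \ref{sec:average} contains a sieve upper bound, and Section \ref{sec:sums} shows that the nontrivial characters cancel on average. Theorems \ref{thm:order} and \ref{thm:asymp} follow in Section \ref{sec:eval}.

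The lower bounds of Theorem \ref{thm:quartic} are proved in Section \ref{sec:lower}. For $G^+$ we need auxiliary ramified primes of bounded size, which no known form of the Chebotarev theorem provides. We show instead that certain signed counts of quartic fields with a given resolvent are, up to a diagonal term, sums of squares. Since they are small on average, they are small for many individual resolvents, and this forces a suitable pair of auxiliary primes to exist. The analytic lemmas used along the way are collected in Section \ref{sec:lemmas}.

\subsection{Remarks on the literature}
Our counting problem is a version of Serre's problem on specializations of Brauer classes \cite{Se90}. The upper bounds in Theorem \ref{thm:quartic} are a direct adaptation of his sieve argument; see \cite{LS,CKPS} for general results of that kind. Bhargava and Ghate \cite{BG} bounded from above the number of octahedral newforms of prime level, and Bose et al.\ \cite{BMPWW} bounded from above the number of octic $\GL_2(\F_3)$-fields.

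Quartic fields with a fixed resolvent were counted by Cohen and Thorne \cite{CT}, whose Dirichlet series involve the same Artin characters as our Lemma \ref{lem:poisson}. We use the cohomological form of Poisson summation, as in Alberts--O'Dorney \cite{AO}. Sums over the resolvent, with no embedding condition, appear in the inductive method of \cite{ALOWW} and in the lower bound for $A_4$-fields in \cite{LP}. The unrestricted count of 6T7-fields is the subject of the recent preprint \cite{T7}, which we do not use. Zero density estimates are an established substitute for the Riemann hypothesis in families of fields; see \cite{LOTZ}.

Solving embedding problems with the help of auxiliary primes goes back to Scholz and Reichardt. Pairing such primes by the pigeonhole principle is a step in the proof of Shafarevich's theorem \cite[Chapter IX]{NSW}. The obstruction at an auxiliary prime is related to the spin symbols of \cite{FIMR}, and the compactness step in Section \ref{sec:lower} is modelled on the theory of graph limits \cite{LSz}.

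\section{Parameterizing the quartic fields}\label{sec:param}

Write $S_4=V\rtimes S_3$ with $V\cong C_2\times C_2$. For each cubic field $F$, fix a homomorphism $\phi_F:G_\Q\to S_3$ defining it, and use $\phi_F$ to make $V$ a Galois module. A class $\chi\in H^1(\Q,V)$ gives a lift $\phi_\chi:G_\Q\to S_4$ of $\phi_F$. The image of $\phi_F$ acts irreducibly on $V$ and has trivial first cohomology. So if $\chi\ne0$, the image of $\phi_\chi$ contains $V$, and $\phi_\chi$ defines a quartic field $K$ with resolvent $F$. Every $S_4$-quartic field arises from exactly one pair $(F,\chi)$, and every $A_4$-quartic field from exactly three.

Let $\rho_\chi$ be the composite of $\phi_\chi$ with the standard three-dimensional representation, and let $\lambda_\chi(p)$ be its trace of Frobenius. Then $\rho_0=1\oplus\rho_F$ with $\rho_F$ of dimension two, and $a_F(p):=\lambda_0(p)$ is the number of primes of degree one of $F$ above $p$. Since $V$ is a direct summand of the permutation module $\F_2^3$, Shapiro's lemma turns $\chi$ into a quadratic character of $G_F$, and $\rho_\chi$ is induced from this character.

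For a place $v$ put
\[
V_v=H^0(\Q_v,V),\qquad H_v=H^1(\Q_v,V),
\]
and write $\chi_v\in H_v$ for the localization of $\chi$. Let $U_p\subset H_p$ be the unramified subgroup, which has order $|V_p|$. For odd $p$ we have $|H_p|=|V_p|^2$. By the conductor formula (see \cite{Bai,CT}),
\begin{equation}\label{disc}
\Delta_K=\Delta_F\,n(\chi)^2,\qquad n(\chi)=\prod_p n_p(\chi_p).
\end{equation}
Here $n_p=1$ precisely on $U_p$, we have $n_p=p$ off $U_p$ if $p$ is odd, and $n_2$ is a bounded power of $2$.

Put $h(F)=|\mathrm{Cl}(F)[2]|$. By class field theory, exactly $h(F)$ classes are unramified at every prime and trivial at infinity. Hence, for any finite set $\Sigma$ of places,
\begin{equation}\label{selmer}
\#\{\chi\text{ unramified at all primes outside }\Sigma\}\ll h(F)\,4^{|\Sigma|}.
\end{equation}

The permutation representations of $K'$ and $K''$ are $\rho_0\oplus\rho_\chi$ and $\rho_0\oplus(\rho_\chi\otimes\mathrm{sgn})$. Therefore
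\begin{equation}\label{heights}
\Delta_{K'}^{1/2}=\Delta_F\,n(\chi),\qquad \Delta_{K''}^{1/2}=\prod_p b_p(\chi_p),
\end{equation}
where $b_p^2$ is the $p$-part of $\Delta_{K''}$. We have $b_p=n_p$ for $p\nmid2\Delta_F$. For $p>3$ we have $b_p=p^{3/2}$ if $p\,\|\,\Delta_F$, and $b_p=p^2$ if $p^2\mid\Delta_F$. We set $b_\infty=1$.

Throughout, $C$ denotes an absolute constant whose value may change, and $\omega(n)$ is the number of prime divisors of $n$.

\section{Local conditions for $G$-extensions}\label{sec:local}

Fix $G=G^\pm$; the group $\SL_2(\F_3)$ is covered by taking $F$ cyclic. The obstruction to lifting $\phi_\chi$ to $G$ lies in $\mathrm{Br}(\Q)[2]$. Let $o_v(\chi_v)\in\Z/2$ be its local invariants, and call a local class \emph{good} if $o_v$ vanishes on it. The extension does not split over $A_4$. So for $\chi\ne0$, the field $K$ admits a $G$-extension if and only if every $\chi_v$ is good, in which case we call $\chi$ \emph{admissible}. By reciprocity,
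\begin{equation}\label{recip}
\sum_v o_v(\chi_v)=0.
\end{equation}

The alternating form on $V$ gives perfect Tate pairings $\langle\ ,\ \rangle_v:H_v\times H_v\to\Z/2$. They sum to zero on global classes, and $U_p$ is its own annihilator when $p$ is odd.

For $G^+=Q_8\rtimes S_3$ we write $Q_v$ in place of $o_v$. It is the connecting map of the sequence $1\to\{\pm1\}\to Q_8\to V\to1$ of groups with Galois action. By a result of Zarhin \cite[Proposition 2.9]{PR},
\begin{equation}\label{quad}
Q_v(0)=0,\qquad Q_v(\xi+\xi')=Q_v(\xi)+Q_v(\xi')+\langle\xi,\xi'\rangle_v.
\end{equation}
In particular, the Tate pairings are alternating. The classes of $G^+$ and $G^-$ in $H^2(S_4,\Z/2)$ differ by $\mathrm{sgn}\cup\mathrm{sgn}$ \cite[\S9.1]{Se}. So for $G^-$ we have $o_v=Q_v+(\operatorname{disc}F,-1)_v$, with the Hilbert symbol written additively.

\begin{lem}\label{lem:local}
Let $p$ be an odd prime.
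\begin{enumerate}
\item[(i)] If $p\nmid\Delta_F$, then $Q_p=o_p$ vanishes on $U_p$, and exactly half of the ramified classes are good. Moreover $|V_p|=1+a_F(p)$.
\item[(ii)] If $p\,\|\,\Delta_F$, then $|U_p|=2$, and exactly one element of $U_p$ is good.
\item[(iii)] If $p>3$ and $p^2\mid\Delta_F$, then $H_p=0$ and the zero class is good.
\end{enumerate}
The zero class is also good at every place that splits completely in $F$.
\end{lem}

\begin{proof}
In (i), unramified homomorphisms always lift. If $\xi\notin U_p$, then by \eqref{quad} the function $u\mapsto Q_p(\xi+u)$ on $U_p$ is affine and nonconstant. The formula for $|V_p|$ holds because $S_3$ permutes the three nonzero elements of $V$ in the standard way.

In (ii), inertia is generated by a transposition, say $(12)$, so $|V_p|=2$. The nonzero class $u\in U_p$ has decomposition group $\langle(12),(34)\rangle$, whose preimage in $G^+$ is dihedral of order $8$. A lift would be tame with inertia of order $2$, hence would have abelian image. This is impossible, so $Q_p(u)=1\ne Q_p(0)$.

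In (iii), inertia contains a $3$-cycle, so $V_p=0$. Here, and at the split places, the Hilbert symbol $(\operatorname{disc}F,-1)_v$ vanishes.
\end{proof}

\section{Characteristic functions for $G$-extensions}\label{sec:char}

Let $f_v$ be functions on $H_v$, with $f_p=\ind_{U_p}$ for almost all $p$. Since $V$ is self-dual and has no global invariants, Poitou--Tate duality gives the Poisson formula (see \cite{AO})
\begin{equation}\label{poisson}
\sum_{\chi\in H^1(\Q,V)}\prod_vf_v(\chi_v)=\sum_{\alpha\in H^1(\Q,V)}\prod_v\widehat f_v(\alpha_v),
\qquad
\widehat f_v(\alpha_v)=\frac1{|V_v|}\sum_{\xi\in H_v}f_v(\xi)(-1)^{\langle\xi,\alpha_v\rangle_v}.
\end{equation}

Let $\Sigma_F$ consist of $\infty$ and the primes dividing $2\Delta_F$. From now on $\xi=(\xi_v)_{v\in\Sigma_F}$ denotes a tuple of good local classes. There are $O(4^{\omega(\Delta_F)})$ such tuples. We put $n(\xi)=\prod n_p(\xi_p)$ and $b(\xi)=\prod b_p(\xi_p)$. The letter $m$ denotes a squarefree integer coprime to $2\Delta_F$. Define
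\[
R(F,\xi,m):=\#\Big\{\chi:\begin{array}{l}\text{every $\chi_v$ is good, $\chi_v=\xi_v$ for $v\in\Sigma_F$, and outside}\\ \text{$\Sigma_F$ the class $\chi$ ramifies exactly at the primes $p\mid m$}\end{array}\Big\}.
\]
By \eqref{selmer},
\begin{equation}\label{trivial}
\sum_\xi R(F,\xi,m)\ll h(F)\,4^{\omega(\Delta_Fm)}.
\end{equation}
Let $g_F$ be the multiplicative function supported on such $m$ with $g_F(p)=a_F(p)/2$, and put $\tau_F=\prod_{v\in\Sigma_F}|V_v|^{-1}$.

\begin{lem}\label{lem:poisson}
Let $m=m's$ with $s$ prime. Then
\[
R(F,\xi,m)=2\tau_Fg_F(m)+\sum_{\alpha\ne0}c(\alpha)\lambda_\alpha(s),
\]
where $\alpha$ runs over the classes unramified at all primes not dividing $2\Delta_Fm'$. The coefficients do not depend on $s$, and $|c(\alpha)|\le\tau_Fg_F(m')$.
\end{lem}

\begin{proof}
By \eqref{recip}, a class that is good at every place other than $s$ is good at $s$. So $R(F,\xi,m)$ is the left side of \eqref{poisson} when $f_v$ is the characteristic function of
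\begin{itemize}
\item the class $\xi_v$, for $v\in\Sigma_F$;
\item the good ramified classes, for $v\mid m'$;
\item all ramified classes, for $v=s$;
\item the group $U_v$, for all other $v$.
\end{itemize}
In the last case $\widehat f_v=f_v$. In the first two, $|\widehat f_v|\le\widehat f_v(0)$, and this value is $|V_v|^{-1}$ or $a_F(v)/2$ respectively, by Lemma \ref{lem:local}(i).

Finally $\widehat f_s=|V_s|\ind_{\{0\}}-\ind_{U_s}$, which is supported on $U_s$. If $\alpha_s\in U_s$, then $\phi_\alpha(\mathrm{Frob}_s)$ fixes $|V_s|$ of the four points when $\alpha_s=0$, and none otherwise. Thus $\widehat f_s(\alpha_s)=\lambda_\alpha(s)$. The term $\alpha=0$ equals $\tau_Fg_F(m')a_F(s)=2\tau_Fg_F(m)$.
\end{proof}

\section{Averaging over discriminants}\label{sec:average}

When $n(\chi)$ is small we sieve by the primes dividing $\Delta_F$. Let $\delta>0$ be the constant of Lemma \ref{lem:sieve}.

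\begin{prop}\label{prop:upper}
For $Y\ge2$ and $n\le Y^\delta$, the number of pairs $(F,\chi)$ with $\Delta_F\le Y$, $n(\chi)=n$ and $\chi$ admissible is
\[
\ll\frac{Y}{(\log Y)^{1/2}}\prod_{p\mid n}\Big(\frac12+\frac Cp\Big).
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:sieve} to pairs, with $e=6n$. Take $f_v=1$ for $v=2,3,\infty$. For the other $p\mid n$, let $f_p$ be the characteristic function of the good ramified classes; its mean is $1/2+O(1/p)$ by Lemma \ref{lem:local}(i). For $p\nmid6n$, let $x_p$ be the characteristic function of the condition that $p\,\|\,\Delta_F$ and $\chi_p$ is not good. Its mean is $1/(2p)+O(p^{-2})$ by Lemma \ref{lem:local}(ii). The bound now follows from Mertens' theorem.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:quartic}]
By \eqref{disc} we take $Y=X/n^2$ and sum over $n$. By Proposition \ref{prop:upper}, the range $n\le X^{\delta/2}$ contributes $O(X(\log X)^{-1/2})$. By \eqref{selmer} and Lemma \ref{lem:moments}, the remaining range contributes
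\[
\ll X(\log X)^C\sum_{n>X^{\delta/2}}4^{\omega(n)}n^{-2},
\]
which is smaller.
\end{proof}

\section{Character sums over the largest prime}\label{sec:sums}

Let $Z$ be large, put $y=\exp((\log Z)^{1/2})$, and write $P(m)$ for the largest prime factor of $m$, with $P(1)=1$.

\begin{prop}\label{prop:error}
For each $(F,\xi)$ with $\Delta_F\le Z$, let $I(F,\xi)$ be a subinterval of $[1,Z/\Delta_F]$. For every $B>0$,
\[
\sum_{F,\xi}\Big|\sum_{\substack{m\in I(F,\xi)\\ P(m)>y}}\big(R(F,\xi,m)-2\tau_Fg_F(m)\big)\Big|\ll_B\frac{Z}{(\log Z)^B}.
\]
\end{prop}

\begin{proof}
Write $m=m's$ with $s=P(m)$. By Lemma \ref{lem:poisson}, the left side is at most
\begin{equation}\label{errorsum}
\sum_{F,\xi}\sum_{m'}g_F(m')\sum_{\alpha\ne0}\Big|\sum_s\lambda_\alpha(s)\Big|.
\end{equation}
Here $s$ runs over the primes not dividing $\Delta_F$ in a subinterval of $(y,x]$, where $x=Z/(\Delta_Fm')$. Let $m_\alpha\mid m'$ be the product of the primes outside $\Sigma_F$ at which $\alpha$ ramifies. By \eqref{disc}, the conductor of $\rho_\alpha$ satisfies
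\[
q_\alpha\ll(\Delta_Fm_\alpha)^3\le Z^3.
\]

Put $T=(\log Z)^{B'}$ with $B'$ large. Suppose first that $q_\alpha\le T$, or that $\rho_\alpha$ is not $T$-exceptional in the sense of Lemma \ref{lem:primes}. Since $x\ge y$, that lemma shows that the sum over $s$ is $O(x(\log Z)^3/T)$. By \eqref{selmer} and Lemma \ref{lem:moments}, these $\alpha$ contribute
\[
\ll\frac{Z(\log Z)^3}{T}\sum_{\Delta_F\le Z}\frac{h(F)16^{\omega(\Delta_F)}}{\Delta_F}\sum_{m'\le Z}\frac{6^{\omega(m')}}{m'}\ll\frac{Z(\log Z)^C}{T}.
\]

For each remaining pair $(F,\alpha)$ we bound the sum over $s$ by $3x$, and sum over $\xi$ and over the multiples $m'$ of $m_\alpha$. The contribution of the pair to \eqref{errorsum} is
\[
\ll Z(\log Z)^2\,\frac{4^{\omega(\Delta_Fm_\alpha)}}{\Delta_Fm_\alpha}\ll Z(\log Z)^2q_\alpha^{-1/4}.
\]
A representation comes from at most three pairs. So for $Q\ge T$, Lemma \ref{lem:primes} shows that there are $O(Q^{1/5})$ remaining pairs with $q_\alpha\le Q$. Summing dyadically over $q_\alpha>T$ gives $O(Z(\log Z)^2T^{-1/20})$. Now take $B'$ large enough.
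\end{proof}

Large $m$ with $P(m)\le y$ are negligible. Indeed, Rankin's method with exponent $1/\log y$ gives, for fixed $\kappa>0$ and $B>0$,
\begin{equation}\label{smooth}
\sum_{\substack{m>Z^\kappa\\P(m)\le y}}\frac{4^{\omega(m)}}m\ll\exp\big(-\kappa(\log Z)^{1/2}\big)(\log Z)^C\ll(\log Z)^{-B}.
\end{equation}

\section{Evaluation of $N'(X;G)$ and $N''(X;G)$}\label{sec:eval}

In this section $Z=X^{1/2}$.

\begin{proof}[Proof of Theorem \ref{thm:order}]
By \eqref{heights} we count admissible pairs with $\Delta_Fn(\chi)\le Z$, where $n(\chi)=n(\xi)m$.

We start with the upper bound. By Proposition \ref{prop:upper}, the pairs with $n(\chi)\le Z^{\delta/2}$ contribute
\[
\ll\frac{Z}{(\log Z)^{1/2}}\sum_{n\le Z}\frac1n\prod_{p\mid n}\Big(\frac12+\frac Cp\Big)\ll Z.
\]
Pairs with $n(\xi)>Z^{\delta/4}$ have $\Delta_Fm\le Z^{1-\delta/4}$, so they contribute $o(Z)$ by \eqref{trivial} and Lemma \ref{lem:moments}. All other pairs have $m>Z^{\delta/4}$. Among them, those with $P(m)\le y$ contribute $o(Z)$ by \eqref{trivial}, \eqref{smooth} and Lemma \ref{lem:moments}. By Proposition \ref{prop:error}, it remains to bound
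\begin{equation}\label{mainsum}
\sum_{F,\xi}\tau_F\sum_{Z^{\delta/4}<m\le Z/(\Delta_Fn(\xi))}g_F(m).
\end{equation}

Lemma \ref{lem:local} gives
\[
\tau_F\sum_\xi n(\xi)^{-1}\ll\prod_{p\,\|\,\Delta_F,\ p>3}\Big(\frac12+\frac1p\Big).
\]
By Lemma \ref{lem:gF}, the fields with $Y/2<\Delta_F\le Y$ therefore contribute to \eqref{mainsum} an amount
\[
\ll\frac{Z}{Y(\log Z\log Y)^{1/2}}\sum_{\Delta_F\le Y}\ \prod_{3<p\le Y^\delta}w_p(F),
\qquad
w_p(F)=\begin{cases}1+a_F(p)/(2p)&\text{if }p\nmid\Delta_F,\\ 1/2+1/p&\text{if }p\,\|\,\Delta_F,\\ 1&\text{if }p^2\mid\Delta_F.\end{cases}
\]
The mean of $w_p$ is $1+O(p^{-2})$. Lemma \ref{lem:sieve}, with $1-x_p=w_p/(1+3/(2p))$, shows that the last sum over $F$ is $O(Y)$. Summing over dyadic $Y\le Z$ gives $O(Z)$.

For the lower bound we make the following restrictions. The field $F$ is non-Galois, is split at $2$, $3$ and $\infty$, and has $Z^{1/8}<\Delta_F\le Z^{1/4}$. For each $F$ we take a single $\xi$ with $n(\xi)=1$; one exists by Lemma \ref{lem:local}. We have $\tau_F\gg2^{-\omega(\Delta_F)}$.

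After applying Proposition \ref{prop:error}, we keep in the nonnegative main term only those $m=m's$ with $m'\le Z^{\delta/8}$ coprime to $6$ and $s>Z^{1/2}$ prime. Take $T=(\log Z)^5$ in Lemma \ref{lem:primes}. Apart from $O(Z^{1/30})$ fields $F$, the sum of $a_F(s)$ over $Z^{1/2}<s\le Z/(\Delta_Fm')$ is $\gg Z/(\Delta_Fm'\log Z)$. Hence
\[
N'(X;G)+o(Z)\gg\frac{Z}{\log Z}\sum_{m'}\frac1{m'}\sum_F\frac{2^{-\omega(\Delta_F)}g_F(m')}{\Delta_F},
\]
where restoring the excluded fields changes the right side by $o(Z)$.

A discriminant $\Delta_F\le Y$ has at most $1/\delta$ prime factors above $Y^\delta$. So Lemma \ref{lem:sieve}, with $e=6m'$ and $x_p=\frac12\ind_{p\mid\Delta_F}$, shows that for $Z^{1/8}\le Y\le Z^{1/4}$ the fields split at $2$, $3$ and $\infty$ satisfy
\[
\sum_{\Delta_F\le Y}2^{-\omega(\Delta_F)}g_F(m')\asymp\frac{Y}{(\log Z)^{1/2}}\prod_{p\mid m'}\Big(\frac12+O\Big(\frac1p\Big)\Big).
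\]
The $O(Y^{1/2})$ cyclic fields are negligible here. By partial summation the sum over $F$ is $\gg(\log Z)^{1/2}$ times the last product. The sum over $m'$ gives another factor $(\log Z)^{1/2}$. Thus $N'(X;G)\gg Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
Now we count admissible pairs with $b(\xi)m\le Z$, each with weight $1/|\mathrm{Aut}\,F|$. The field $F$ is non-Galois if $G=G^\pm$ and cyclic otherwise. Write $\operatorname{disc}F=Df^2$, with $D=D_F$ a fundamental discriminant or $1$. By Section \ref{sec:param},
\[
\Delta_F|D|^{1/2}\ll b(\xi)\ll\Delta_F^2.
\]

By class field theory there are $O_\varepsilon(|\mathrm{Cl}(\Q(\sqrt D))[3]|\,f^\varepsilon)$ fields with given $D$ and $f$, and the first factor is bounded on average by the Davenport--Heilbronn theorem. We also have $h(F)\ll\Delta_F^{0.28}$ by \cite{BSTTTZ}. It follows that
\begin{equation}\label{converge}
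\sum_Fh(F)\,4^{\omega(\Delta_F)}\Delta_F^{-9/10}|D_F|^{-1/2}<\infty.
\end{equation}
By \eqref{trivial} and \eqref{converge}, the fields with $\Delta_F>(\log Z)^{40}$ contribute $O(Z/\log Z)$. For the other fields, Proposition \ref{prop:error} and \eqref{smooth} allow us to replace $R(F,\xi,m)$ by $2\tau_Fg_F(m)$ for all $m$, again with total error $O(Z/\log Z)$.

For fixed $F$, the Landau--Selberg--Delange method gives
\[
\sum_{m\le x}g_F(m)\sim\frac{x}{(\pi\log x)^{1/2}}\prod_p\Big(1-\frac1p\Big)^{1/2}\Big(1+\frac{g_F(p)}p\Big),
\]
the product being taken in increasing order of $p$. For $Z^{1/2}\le x\le Z$, Lemma \ref{lem:gF} bounds the same sum uniformly by $O(x(\log Z)^{-1/2}\log\Delta_F)$. By \eqref{converge} we may therefore sum over $F$ and $\xi$ by dominated convergence. This proves the asymptotic formula, with
\begin{equation}\label{constant}
c(G)=\frac{2\sqrt2}{\sqrt\pi}\sum_F\frac{\mu_\infty(F)}{|\mathrm{Aut}\,F|}\prod_p\Big(1-\frac1p\Big)^{1/2}\mu_p(F),
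\qquad
\mu_v(F)=\frac1{|V_v|}\sum_{\substack{\xi_v\in H_v\\ \text{good}}}\frac1{b_v(\xi_v)}.
\end{equation}
A term is positive whenever the zero class is good at every place. This holds for every cyclic field, and for the field of discriminant $229=15^2+2^2$.
\end{proof}

\section{Counting quartic fields}\label{sec:lower}

It remains to prove the lower bounds in Theorem \ref{thm:quartic}. In each case we find many cubic fields that carry an admissible class with $n(\chi)$ small. Distinct cubic fields give distinct quartic fields.

\subsection{Binary octahedral extensions}
Put $x=(\log X)^{A/2}$ and $Y=X/(2x)^2$. There are $\gg Y$ non-Galois fields $F$ with $\Delta_F\le Y$ that split at $2$, $3$ and $\infty$. For each one choose $\xi$ with $n(\xi)=1$.

By \eqref{selmer} and Lemma \ref{lem:moments}, at least half of these fields have at most $(\log X)^C$ classes $\alpha$ unramified outside $\Sigma_F$. The corresponding $\rho_\alpha$ have conductor $O(X^3)$. By Lemma \ref{lem:primes} with $T=x$, we may discard $O(X^{1/3})$ fields and assume that neither $\rho_F$ nor any $\rho_\alpha$ with $\alpha\ne0$ is $T$-exceptional. Summing Lemma \ref{lem:poisson} over primes $s\nmid\Delta_F$, with $m'=1$, we get
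\[
\tau_F^{-1}\sum_{x<s\le2x}R(F,\xi,s)=\pi(2x)-\pi(x)+O\big(x^{1-\eta}(\log X)^C\big).
\]
This is positive if $A$ is large enough. The resulting quartic field has $\Delta_K=\Delta_Fs^2\le X$. Hence $N(X;G^-)\gg X(\log X)^{-A}$. \qed

\subsection{$\GL_2(\F_3)$-extensions}
Let $S$ be a set of $r$ primes greater than $3$, where $r$ is a large constant to be chosen. Let $\mathcal F$ be the set of complex cubic fields in which $2$ and $3$ are inert and every $s\in S$ is unramified with Frobenius a transposition. We prove the following, which gives the remaining bound in Theorem \ref{thm:quartic}.

\begin{prop}\label{prop:pair}
Let $G=G^+$. For suitable $S$ and all large $Y$, there are $\gg Y/\log Y$ fields $F\in\mathcal F$ with $\Delta_F\le Y$ that carry an admissible class unramified outside $S\cup\{2\}$.
\end{prop}

Let $F\in\mathcal F$. Then $H_\infty=0$, $|V_\infty|=2$, $V_2=0$ and $|H_2|=4$. Choose one of the three subgroups $\Lambda\subset H_2$ of order $2$; it is its own annihilator. Call an odd prime \emph{auxiliary} if it is unramified in $F$ with Frobenius a transposition. For such a prime $s$ we identify $U_s$ with $\Z/2$. By \eqref{quad} and Lemma \ref{lem:local}(i),
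\begin{equation}\label{shift}
\langle\gamma,u\rangle_s=u,\qquad Q_s(\gamma+u)=Q_s(\gamma)+u\qquad(\gamma\in H_s\smallsetminus U_s,\ u\in U_s).
\end{equation}

For a finite set $J$ of auxiliary primes, let $\mathcal V_J$ be the set of $\chi$ with $\chi_2\in\Lambda$ whose odd ramified primes are exactly those of $J$. Put $\Sel=\mathcal V_\varnothing$. By \eqref{poisson},
\begin{equation}\label{exist}
|\mathcal V_J|=\sum_{\sigma\in\Sel}(-1)^{\sum_{s\in J}\sigma_s}.
\end{equation}
Call two auxiliary primes $s,t$ \emph{equivalent} if $\sigma_s=\sigma_t$ for every $\sigma\in\Sel$. There are at most $|\Sel|$ equivalence classes.

\begin{lem}\label{lem:basis}
Let $\mathcal C\subset S$ be an equivalence class. There are classes $\chi^s$, for $s\in\mathcal C$, with the following properties.
\begin{enumerate}
\item[(i)] We have $\chi^s_2\in\Lambda$. The class $\chi^s$ is ramified at $s$, and unramified at the other primes of $S$ and at the primes dividing $\Delta_F$.
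\item[(ii)] If $J\subset\mathcal C$ has even size, then $\sum_{s\in J}\chi^s\in\mathcal V_J$.
\item[(iii)] For distinct $s,t\in\mathcal C$ we have $\chi^s_t=\chi^t_s$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\Sel$ vanishes at the primes of $\mathcal C$, then by \eqref{exist} we can take $\chi^s\in\mathcal V_{\{s\}}$. Otherwise the Chebotarev theorem gives an auxiliary prime $s_0\notin S$ equivalent to those in $\mathcal C$, and we take $\chi^s\in\mathcal V_{\{s,s_0\}}$. By adding elements of $\Sel$ we arrange that all the $\chi^s$ have the same localization at $s_0$. This gives (i) and (ii).

In the relation $\sum_v\langle\chi^s_v,\chi^t_v\rangle_v=0$, only the terms $v=s$ and $v=t$ can be nonzero. So (iii) follows from \eqref{shift}.
\end{proof}

For even $k\ge0$, define the signed count
\[
B_k(F,\Lambda):=\sum_{\substack{s,s',t_1,\dots,t_k\in S\\ \text{distinct}}}\ \sum_{\chi\in\mathcal V_{\{s,s',t_1,\dots,t_k\}}}(-1)^{Q_s(\chi_s)+Q_{s'}(\chi_{s'})}.
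\]
For distinct $s,t$ in an equivalence class $\mathcal C$, put
\[
\epsilon(s)=(-1)^{Q_s(\chi^s_s)},\qquad M(s,t)=M(t,s)=(-1)^{\chi^t_s},
\]
and define
\[
P_k(\mathcal C):=\sum_{\substack{t_1,\dots,t_k\in\mathcal C\\ \text{distinct}}}\Big(\sum_{s\in\mathcal C\smallsetminus\{t_1,\dots,t_k\}}\epsilon(s)\prod_{i=1}^kM(s,t_i)\Big)^2.
\]

\begin{lem}\label{lem:positive}
For every $F\in\mathcal F$, every $\Lambda$ and every even $k$,
\[
0\le\sum_{\mathcal C}P_k(\mathcal C)\le B_k(F,\Lambda)+|\Sel|\,r^{k+1}.
\]
\end{lem}

\begin{proof}
Fix $J=\{t_1,\dots,t_k\}$. Translating $\chi$ by $\sigma\in\Sel$ multiplies the summand by $(-1)^{\sigma_s+\sigma_{s'}}$. So the sum over $\chi$ vanishes unless $s$ and $s'$ lie in the same class $\mathcal C$. In that case
\[
\mathcal V_{J\cup\{s,s'\}}=\chi^s+\chi^{s'}+\mathcal V_J.
\]
Suppose that $\mathcal V_J$ is nonempty, and fix $\psi\in\mathcal V_J$. By \eqref{shift} and Lemma \ref{lem:basis}(iii), the sum over $\chi$ equals $|\Sel|\,u(s)u(s')$, where $u(s)=\epsilon(s)(-1)^{\psi_s}$. The tuple $(t_1,\dots,t_k)$ therefore contributes
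\[
|\Sel|\sum_{\mathcal C}\bigg(\Big(\sum_{s\in\mathcal C\smallsetminus J}u(s)\Big)^2-|\mathcal C\smallsetminus J|\bigg)
\]
to $B_k(F,\Lambda)$. The subtracted terms total at most $|\Sel|\,r^{k+1}$. Discard all the squares except those with $J\subset\mathcal C$. For these we may take $\psi=\sum_{t\in J}\chi^t$, and we obtain the terms of $P_k(\mathcal C)$.
\end{proof}

\begin{lem}\label{lem:many}
There is an absolute constant $L$ with the following property. For every $S$, and all $Y$ large in terms of $S$, there are $\gg_SY/\log Y$ fields $F\in\mathcal F$ with $\Delta_F\le Y$ for which, with some choice of $\Lambda$,
\begin{equation}\label{small}
\omega(\Delta_F)\le L,\qquad|\Sel|\le L,\qquad P_k(\mathcal C)\le L\,2^kr^{k+1}\quad\text{for all $\mathcal C$ and all even $k$}.
\end{equation}
\end{lem}

\begin{proof}
Let $W$ be the number of $F\in\mathcal F$ with $\Delta_F\le Y$ such that $\Delta_F$ has no prime factor up to $Y^\delta$. These fields have $\omega(\Delta_F)\le1/\delta$, and Lemma \ref{lem:sieve} gives $W\gg_SY/\log Y$. Let
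\[
\nu(F)=\sum_{d\mid\Delta_F}\beta^+_d\ge0
\]
be the upper bound sieve weight from the proof of that lemma. It equals $1$ on the sifted fields, and $\sum_F\nu(F)\ll W$. Here and below, sums run over $F\in\mathcal F$ with $\Delta_F\le Y$, and implied constants without a subscript are absolute once $Y$ is large.

Expand $\nu$, and apply Lemma \ref{lem:equi} to pairs $(F,\chi)$ with $f_2(\chi_2)=\frac13\#\{\Lambda\ni\chi_2\}$. If we require $\chi$ to be unramified at $S$, we obtain
\[
\sum_F\nu(F)\sum_\Lambda|\Sel|\ll W.
\]
In $B_k$, on the other hand, the local function at $s$ is $(-1)^{Q_s}$ on the ramified classes and $0$ on $U_s$. Its mean is zero by \eqref{shift}. So the main term vanishes, and
\[
\sum_F\nu(F)\sum_\Lambda B_k(F,\Lambda)\ll_SY^{1-\theta/2}.
\]
By Lemma \ref{lem:positive}, the average of $\sum_\Lambda\sum_{\mathcal C}P_k(\mathcal C)$ over the sifted fields is $O(r^{k+1})$, uniformly in $k$. Now apply Markov's inequality to
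\[
\sum_\Lambda\Big(|\Sel|+\sum_{k\text{ even}}2^{-k}r^{-k-1}\sum_{\mathcal C}P_k(\mathcal C)\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
We claim that if $r$ is large in terms of $L$, then for every field satisfying \eqref{small} some class $\chi^s+\chi^t$ with $s\ne t$ is admissible. Together with Lemma \ref{lem:many}, this proves the proposition.

Suppose that there are counterexamples with $r\to\infty$. In each, choose an equivalence class $\mathcal C$ with $|\mathcal C|\ge r/L$. Colour $s\in\mathcal C$ by the sign $\epsilon(s)$ together with the localizations of $\chi^s$ at the primes dividing $2\Delta_F$. There are at most $2^{L+2}$ colours. We identify a colour $c$ with its set of primes, and write $\epsilon_c$ for their common sign.

Let $s\ne t$ have the same colour $c$. The class $\chi^s+\chi^t$ is nonzero, vanishes at every place of $\Sigma_F$, and is ramified only at $s$ and $t$. So it is good away from $s$ and $t$. By \eqref{shift}, it is good at both of these if $\epsilon_cM(s,t)=1$. As it is not admissible,
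\begin{equation}\label{clique}
M(s,t)=-\epsilon_c\qquad(s,t\in c),
\end{equation}
where we take \eqref{clique} as the definition of $M(s,s)$.

Attach to $s\in\mathcal C$ the vector $\mathbf d(s)=(d_c(s))_c$, where
\[
d_c(s)=\frac1r\sum_{t\in c}M(s,t).
\]
Let $\mu_c$ be the measure that places mass $1/r$ at $\mathbf d(s)$ for each $s\in c$. Passing to a subsequence, we may assume that the number of colours and their signs are constant, that $|c|/r\to w_c$, and that each $\mu_c$ converges weakly. From now on $\mu_c$ denotes the limit. It has mass $w_c$, and $\sum_cw_c\ge1/L$. By \eqref{clique}, it is supported on the hyperplane $d_c=-\epsilon_cw_c$.

For fixed even $k$ and any colours $c_1,\dots,c_k$, the Cauchy--Schwarz inequality and \eqref{small} give
\[
\frac1r\sum_{s\in\mathcal C}\epsilon(s)\,d_{c_1}(s)\cdots d_{c_k}(s)\ll_k\frac{(r^kP_k(\mathcal C))^{1/2}}{r^{k+1}}+\frac1r\longrightarrow0.
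\]
Thus $\sum_c\epsilon_c\mu_c$ annihilates all even polynomials, and hence all even continuous functions. Write $\mu^{(\varsigma)}$ for the image of a measure $\mu$ under $\mathbf d\mapsto\varsigma\mathbf d$, where $\varsigma=\pm1$. We have shown that
\[
\sum_{\epsilon_c=1}\big(\mu_c+\mu_c^{(-1)}\big)=\sum_{\epsilon_c=-1}\big(\mu_c+\mu_c^{(-1)}\big)\ne0.
\]
So there are colours $c,c'$ with $\epsilon_c=1$ and $\epsilon_{c'}=-1$, and a sign $\varsigma$, such that $\mu_c$ and $\mu_{c'}^{(\varsigma)}$ are not mutually singular. The first of these measures is supported on $d_c=-w_c$, and the second on $d_{c'}=\varsigma w_{c'}$. Hence there is $\beta>0$ with
\[
\mu_c\{d_{c'}=\varsigma w_{c'}\}>\beta,\qquad\mu_{c'}\{d_c=-\varsigma w_c\}>\beta.
\]

Put $\gamma=\beta^2/4$. For large $r$ in our subsequence, there are then sets $S_1\subset c$ and $S_2\subset c'$, each of size at least $\beta r$, with the following properties. Each $s\in S_1$ has $M(s,t)=\varsigma$ for all but at most $\gamma r$ primes $t\in c'$. Each $t\in S_2$ has $M(t,s)=-\varsigma$ for all but at most $\gamma r$ primes $s\in c$. Since $M$ is symmetric, every pair in $S_1\times S_2$ is an exception to one of these two statements. So $\beta^2r^2\le2\gamma r^2$, which is false.
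\end{proof}

\section{Lemmas on fields and character sums}\label{sec:lemmas}

We write $\E$ for the mean over cubic \'etale $\Q_v$-algebras $F_v$, each weighted in proportion to $|\operatorname{disc}F_v|_v/|\mathrm{Aut}\,F_v|$; the discriminant factor is omitted at infinity. A prime $p>3$ is simply ramified with probability $1/p+O(p^{-2})$, and totally ramified with probability $O(p^{-2})$. The mean of $a_F(p)$ over the unramified algebras is $1$. The \emph{mean} of a function of $F_v$, respectively of the isomorphism class of the pair $(F_v,\chi_v)$, is
\[
\bar f_v=\E f_v,\qquad\text{respectively}\qquad\bar f_v=\E\Big(\frac1{|V_v|}\sum_{\chi_v\in H_v}f_v(F_v,\chi_v)\Big).
\]
Our first lemma is the equidistribution theorem of Davenport--Heilbronn and Bhargava, with a power saving.

\begin{lem}\label{lem:equi}
There is an absolute $\theta>0$ such that, for $e\ge1$ and functions with $|f_v|\le1$ given for $v\mid e\infty$, each of the sums
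\[
\sum_{\Delta_F\le Y}\prod_{v\mid e\infty}f_v(F_v),\qquad
\sum_{\Delta_F\le Y}\ \sum_{\substack{\chi\ne0\\ \chi_p\in U_p\text{ for }p\nmid e}}\ \prod_{v\mid e\infty}f_v(F_v,\chi_v)
\]
equals $\dfrac{Y}{3\zeta(3)}\displaystyle\prod_{v\mid e\infty}\bar f_v+O(e^CY^{1-\theta})$.
\end{lem}

\begin{proof}
For cubic fields see \cite{BTT}. The second sum counts quartic fields, and we recall how the estimate follows from \cite[\S4]{BBP}; the same deduction is carried out for splitting types in \cite{EPW}. Cyclic $F$ may be ignored, since $h(F)\ll\Delta_F^{0.28}$.

Fix the local algebras at $v\mid e\infty$, and with them $n(\chi)\ll e$. In Bhargava's parametrization, each local condition is a congruence condition modulo a bounded power of $p$. The number of absolutely irreducible orbits of discriminant at most $X$ satisfying a congruence condition modulo $q$ has the expected main term, with error $O(q^CX^{23/24+\varepsilon})$. The number that are nonmaximal or have $n_p>1$ at every prime dividing a squarefree integer $l$ is $O(Xl^{-2+\varepsilon})$. Inclusion--exclusion over $l$, truncated at a small power of $X$, gives the error term.

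The main term is Bhargava's \cite{Bha}. In it each local homomorphism $\phi$ to $S_4$ has weight $|\operatorname{disc}\phi|_v/24$, while for cubic fields each homomorphism to $S_3$ has weight $|\operatorname{disc}\phi|_v/6$. A class $\chi_v$ accounts for $4/|V_v|$ homomorphisms, and the factor $n(\chi)^{-2}$ disappears because we order by $\Delta_F$. This gives the stated product.
\end{proof}

\begin{lem}\label{lem:sieve}
There is an absolute $\delta>0$, small compared with $\theta$, such that the following holds. In Lemma \ref{lem:equi}, suppose that $6\mid e$, $e\le6Y^\delta$ and $f_v\ge0$. For $p\le Y^\delta$ with $p\nmid e$, let $x_p$ be a local function with values in $[0,1]$ and mean $\bar x_p\le3/p$; in the case of pairs it is supported on $U_p$. If the factor $\prod_p(1-x_p)$ is inserted into either sum, the result lies between two absolute positive multiples of
\[
Y\prod_{v\mid e\infty}\bar f_v\prod_p(1-\bar x_p),
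\]
up to an error $O(Y^{1-\theta/2})$.
\end{lem}

\begin{proof}
Let $\beta^\pm_d$ be the weights in the fundamental lemma of the sieve \cite[Lemma 6.3]{IK}, of level $Y^{u\delta}$, where $u$ is a large absolute constant. Then
\[
\sum_d\beta_d^-\prod_{p\mid d}x_p\le\prod_p(1-x_p)\le\sum_d\beta_d^+\prod_{p\mid d}x_p.
\]
Indeed these inequalities hold when every $x_p$ is $0$ or $1$, and all three expressions are affine in each $x_p$. Apply Lemma \ref{lem:equi} to each term. The fundamental lemma evaluates the main terms, and the errors total $O(Y^{1-\theta/2})$ if $\delta$ is small enough.
\end{proof}

\begin{lem}\label{lem:moments}
For $Y\ge2$ we have $\sum_{\Delta_F\le Y}h(F)\,16^{\omega(\Delta_F)}\ll Y(\log Y)^C$.
\end{lem}

\begin{proof}
The product of the smallest $\lfloor\delta\omega(\Delta_F)\rfloor$ primes dividing $\Delta_F$ is at most $Y^\delta$. Hence
\[
16^{\omega(\Delta_F)}\ll\sum_{d\mid\Delta_F,\ d\le Y^\delta}\mu^2(d)\,16^{\omega(d)/\delta}.
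\]
By Lemma \ref{lem:equi}, the sum of $h(F)$ over the fields with $d\mid\Delta_F$ and $\Delta_F\le Y$ is $O(2^{\omega(d)}Y/d)$. Now sum over $d$.
\end{proof}

In the next lemma $\rho$ runs over the irreducible representations among the $\rho_F$ and the $\rho_\chi$. We write $q_\rho$ for the conductor and $\lambda_\rho(p)$ for the trace of Frobenius.

\begin{lem}\label{lem:primes}
There is an absolute $\eta\in(0,1/2)$ such that the following holds for $T\ge3$. Call $\rho$ \emph{$T$-exceptional} if $L(s,\rho)$ has a zero with real part above $1-\eta$ and imaginary part at most $T$ in absolute value. There are $O((QT)^{1/10})$ such $\rho$ with $q_\rho\le Q$. Every other $\rho$ satisfies
\[
\sum_{p\le x}\lambda_\rho(p)\ll\Big(x^{1-\eta}+\frac xT\Big)\log^3(q_\rho Tx)\qquad(x\ge2).
\]
Every $\rho$ with $q_\rho\le T$ satisfies the same bound with $\eta/\log T$ in place of $\eta$.
\end{lem}

\begin{proof}
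Each $\rho$ is induced from a character of a quadratic or cubic field. It therefore corresponds to a cuspidal automorphic representation of $\GL_2$ or $\GL_3$ over $\Q$; see \cite{JPSS} for the cubic case. Thorner and Zaman \cite{TZ} show that the cuspidal representations of analytic conductor at most $Q$ have, in total, $O((QT)^{C(1-\sigma)})$ zeros with real part above $\sigma$ and height at most $T$. This gives the first claim. The second follows from the truncated explicit formula \cite[\S5.6]{IK}.

For the third, let $E$ be the Galois field cut out by $\rho$, so that $\log\Delta_E\ll\log q_\rho$. In the classical zero-free region, $\zeta_E$ has at most one zero, counted with multiplicity. The group $\mathrm{Gal}(E/\Q)$ is monomial, so all its nontrivial irreducible Artin $L$-functions are entire. Since $L(s,\rho)$ occurs in $\zeta_E$ with exponent at least $2$, it has no zero in that region. Apply the explicit formula again.
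\end{proof}

\begin{lem}\label{lem:gF}
Fix $\kappa>0$. For $\Delta_F\le Y\le Z$ and $Z^\kappa\le x\le Z$,
\[
\sum_{m\le x}g_F(m)\ll_\kappa\frac{x}{(\log Z\log Y)^{1/2}}\prod_{p\le Y^\delta}\Big(1+\frac{g_F(p)}p\Big).
\]
\end{lem}

\begin{proof}
By the standard bound for nonnegative multiplicative functions \cite[Theorem 01]{HT}, the sum is
\[
\ll\frac{x}{\log x}\prod_{p\le Z}\Big(1+\frac{g_F(p)}p\Big).
\]
The primes in $(Y^\delta,Y]$ contribute a bounded factor. For $t\ge3$ we have
\[
\sum_{p\le t}\frac{a_F(p)}p=\log\zeta_F\Big(1+\frac1{\log t}\Big)+O(1).
\]
The Hadamard factorization gives $-\zeta_F'/\zeta_F(\sigma)\le(\sigma-1)^{-1}+O(\log Y)$ for $1<\sigma\le2$. Integrating from $1+1/\log Z$ to $1+1/\log Y$, we obtain
\[
\sum_{Y<p\le Z}\frac{a_F(p)}p\le\log\frac{\log Z}{\log Y}+O(1),
\]
and the lemma follows.
\end{proof}

\section*{Appendix: Connection with Galois representations}

An $S_4$-quartic field defines an octahedral projective representation of $G_\Q$. In the language of \cite{GW}, this representation has a lift of index $2$ precisely when the field admits a $G^+$- or $G^-$-extension. Theorem \ref{thm:quartic} says that such fields have density zero, although there are $X^{1+o(1)}$ of them. We close with two consequences of Proposition \ref{prop:pair}.

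Take a pair $(F,\chi)$ given by that proposition, and a lift $\widetilde\phi:G_\Q\to\GL_2(\F_3)$ of $\phi_\chi$. At an odd prime where $\phi_\chi$ is unramified, $\widetilde\phi$ maps inertia into the centre. After a quadratic twist we may therefore assume that $\widetilde\phi$ ramifies only at the primes of $S$ and those dividing $2\Delta_F$. The primes in $S\cup\{2\}$ contribute bounded factors to all discriminants and conductors below. At $p\,\|\,\Delta_F$, inertia is generated by a noncentral involution. At $p^2\mid\Delta_F$, it is cyclic of order $3$ or $6$.

\begin{proof}[Proof of Corollary \ref{cor:malle}]
Let $\GL_2(\F_3)$ act on the eight nonzero vectors of $\F_3^2$. A noncentral involution has five orbits, and an element of order $3$ or $6$ has at least two. So the octic field defined by $\widetilde\phi$ has discriminant $O(\Delta_F^3)$. Apply Proposition \ref{prop:pair} with $Y$ a small constant times $X^{1/3}$.
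\end{proof}

\begin{cor}
There are $\gg X/\log X$ octahedral newforms of weight one, with quadratic character and level at most $X$, no two of which are twists of each other.
\end{cor}

\begin{proof}
Compose $\widetilde\phi$ with a faithful two-dimensional complex representation of $\GL_2(\F_3)$. Its determinant is quadratic, and noncentral involutions act as reflections. So the conductor is $O(\Delta_F)$. The representation is odd because $F$ is complex. By the Langlands--Tunnell theorem it comes from a newform of weight one, and distinct fields $F$ give distinct projective representations.
\end{proof}

\end{document}
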